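\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{theor}{Theorem}
\def\vk{\varkappa}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cV{\mathcal V}
\def\bJ{\mathbf J}
\def\by{\mathbf y}

\begin{document}

\title{Relativistic and elliptic deformations\\ of the Kowalevski gyrostat}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a two-parameter integrable deformation of the Kowalevski
gyrostat on the orbits of $e(3)$, $so(4)$ and $so(3,1)$, for every value of
the area integral. Both integrals are explicit and real-analytic, and they
are the classical limits of two commuting difference operators. One
parameter is a $q$-deformation. When it vanishes, a Poisson map turns the
deformed gyrostat on $so(4)$ into an elliptic Calogero--Moser system of type
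$B_2$. The usual gyrostat on $so(4)$ becomes a hyperbolic Calogero--Moser
system, and the original Kowalevski top becomes a Toda lattice with boundary
terms.
\end{abstract}

\section{Introduction}

The heavy top of Kowalevski \cite{kow} is a Hamiltonian system on $e(3)$
with a quartic integral. It stays integrable when $e(3)$ is replaced by
$so(4)$ or $so(3,1)$ \cite{kom}, when a rotor is added \cite{gyro}, and when
the quadratic terms found by Sokolov \cite{sok} are included. Komarov,
Sokolov and Tsiganov \cite{kst} showed that a nonlinear Poisson map
identifies Sokolov's system on $e(3)$ with the Kowalevski top on $so(4)$.
They used it to transfer a Lax pair and a separation of variables.

Later work on this family produced $r$-matrices \cite{kt} and
bi-Hamiltonian structures \cite{gt}. Other generalizations involve further
force fields \cite{rs}, or singular potentials, or a vanishing area integral
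(see \cite{bbm}). Among the deformations that are regular on one orbit with
arbitrary Casimir values, Sokolov's family is the widest that we know of.

Here we map the gyrostat to a two-particle system of Ruijsenaars type. The
two systems compared in \cite{kst} have the same image. The target has room
for two more parameters $\ve$ and $\delta$, and these give a new integrable
family on the original orbits (Theorem 1), together with its quantization
(Theorem 2). We also find Poisson maps that bring the gyrostat to the natural
form ``kinetic energy plus potential'' on the flat plane (Theorem 3).

Some ingredients are known. At zero area our difference operators are
Ruijsenaars operators in an external field, of the type studied in
\cite{vd}. The new element is the term that carries the area integral and
moves both particles at once. Rescaling generators by functions of commuting
variables is the method of deforming maps \cite{cz}. The potentials of
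Section 5 occur in the lists of Ochiai and Oshima \cite{oo,osh}; what is new
is their identification with the gyrostat. The closest earlier observation is
due to Kuznetsov \cite{kuz}, who recognized a $B_2^{(1)}$ lattice in the
separated equations of the top without rotor. For $sl(2)$ tops a
correspondence with Calogero--Moser systems is given in \cite{smi}.

\section{Deformations of the Kowalevski gyrostat}

We work with the brackets
\begin{equation}\label{br}
\{J_i,J_j\}=\epsilon_{ijk}J_k,\qquad \{J_i,y_j\}=\epsilon_{ijk}y_k,\qquad
\{y_i,y_j\}=\vk^2\epsilon_{ijk}J_k .
\end{equation}
They define $so(4)$, $e(3)$ or $so(3,1)$ when $\vk^2$ is positive, zero or
negative. The Casimir functions are $A=\by^2+\vk^2\bJ^2$ and the area
integral $B=\by\cdot\bJ$. Let $\mathcal O$ be a four-dimensional real orbit,
and write $J_\pm=J_1\pm iJ_2$, $y_\pm=y_1\pm iy_2$. Sokolov's Hamiltonian, in
the form used in \cite{kst}, is
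\begin{equation}\label{sok}
\widehat H=J_1^2+(1-\vk^2c_2^2)J_2^2+2J_3^2+2c_3J_3+2c_1y_1
+2c_2(y_2J_3-y_3J_2).
\end{equation}
The Kowalevski gyrostat is the case $c_2=0$.

To describe the new family, put
\[
j=|\bJ|,\qquad u_1=J_3+j,\qquad u_2=J_3-j,\qquad
\Pi(j)=|\by\times\bJ|^2=Aj^2-\vk^2j^4-B^2 .
\]
Let $\cV$ be the three-dimensional space of solutions of $f'''=\ve^2f'$. For
$\ve=0$ it consists of the polynomials of degree at most two. We use two
elements of $\cV$,
\begin{equation}\label{hphi}
h(u)=\frac{\cosh\ve u-1}{\ve^2}+c_3\frac{\sinh\ve u}{\ve},\qquad
\vp(u)=\frac{\sinh\ve u}{\ve}+2\delta\,\frac{\cosh\ve u-1}{\ve^2},
\end{equation}
and the entire functions $m(u)=\vp(u)/u$ and $S(u)=\sinh(\ve u)/(\ve u)$.
With $t=u_1-u_2=2j$, set
\[
\sigma(t)=\frac{\sinh(\ve t/2)}{\ve},\qquad \chi(t)=\cosh(\ve t/2),\qquad
f_{12}=\chi(t)f(u_2)+\sigma(t)f'(u_2).
\]
For $f\in\cV$ the function $f_{12}$ is symmetric in $u_1,u_2$. We abbreviate
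$f(u_i)$ to $f_i$. Finally, let
\begin{equation}\label{rho}
\rho(j)=\Bigl(\prod_{l}\frac{S(j-l)}{S(l)}\Bigr)^{1/2},\qquad
k_0=-\frac{\vk^2c_1^2}{4\prod_l S(l)},
\end{equation}
where $l$ runs over the complex roots of $\Pi$, counted with multiplicity.
For $f\in\cV$ define
\begin{align}
Q_f&=\frac{c_1}{S(j)^2}\Bigl[\rho\,(f_2m_1+f_1m_2)
\Bigl(y_1-\frac{BJ_1}{j^2}\Bigr)
+\rho\,(f_2m_1-f_1m_2)\frac{y_1J_3-y_3J_1}{j}\nonumber\\
&\hspace{2.2cm}+2f_{12}\sqrt{m_1m_2}\,\frac{BJ_1}{j^2}\Bigr],\label{Qf}\\
R&=\frac{c_1}{S(j)^2}\Bigl[\rho\sqrt{m_1m_2}
\Bigl(y_3-\frac{BJ_3}{j^2}\Bigr)+\frac{B\vp_{12}}{j^2}\Bigr].\label{R}
\end{align}
The symbol $Q_1$ means $Q_f$ for the constant function $f=1$.

\begin{theor}
Let $c_1,c_3,\ve,\delta$ be real. Suppose that $S(l)\ne0$ at the roots of
$\Pi$ and that $m_1,m_2>0$ on $\mathcal O$. Then
\begin{equation}\label{HK}
H=h_1+h_2+Q_1,\qquad K=h_1h_2+Q_h-R^2+4k_0m_1m_2J_2^2
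\end{equation}
are real-analytic on the whole of $\mathcal O$, functionally independent and
in involution.
\end{theor}

The proof is completed in Section 4. The hypotheses are mild. On $e(3)$ and
$so(4)$ the roots $l$ are real, so $S(l)\neq0$ automatically. The function
$m$ is positive on the whole real line if $|2\delta|\le|\ve|$. On an orbit of
$so(4)$, which is compact, it is enough that $\delta$ be small.

\smallskip\noindent
\textbf{Example 1.} For $\ve=\delta=0$ we get (\ref{sok}) with $c_2=0$. If
also $c_3=0$, then
\[
4K=\bigl|J_+^2-2c_1y_++\vk^2c_1^2\bigr|^2+2\vk^2c_1^2H-4c_1^2A-\vk^4c_1^4 ,
\]
so we recover the integral of Kowalevski and Komarov.

\smallskip\noindent
\textbf{Example 2.} For $\ve=0$ the Hamiltonian is
\begin{align*}
H={}&J_1^2+J_2^2+2J_3^2+2c_3J_3+2c_1y_1+2c_1\delta\,(2y_1J_3-y_3J_1)\\
&-\frac{2c_1\delta^2BJ_1}{1+\delta J_3+\sqrt{(1+\delta J_3)^2-\delta^2\bJ^2}} .
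\end{align*}
A polynomial form of this system is given in (\ref{Hpol}).

\smallskip\noindent
\textbf{Example 3.} For $c_3=0$ the kinetic energy $J_1^2+J_2^2+2J_3^2$ of
the top is replaced by the relativistic expression
$h_1+h_2=2\ve^{-2}(\cosh\ve|\bJ|\,\cosh\ve J_3-1)$.

\section{Commuting difference operators}

In this section $h$ and $\vp\not\equiv0$ are arbitrary elements of $\cV$, and
$k_0,k_1,N$ are arbitrary constants. Let $\hbar=2\eta$ be generic. Consider a
vector space with a basis $|u\rangle$, where $u=(u_1,u_2)$ runs over a
generic translate of the lattice $\hbar\mathbb Z^2$. Functions of $u$ act
diagonally. Define
\[
a_i|u\rangle=|u+\hbar e_i\rangle,\qquad
b_i|u\rangle=\vp(u_i-\eta)\,|u-\hbar e_i\rangle,\qquad
\cA=a_1a_2,\qquad \cB=b_1b_2 .
\]
With $t=u_1-u_2$ as before, introduce $r(t)$ and $n_f(u)$ by
\begin{equation}\label{rn}
r^2=\frac{k_0\sigma(t)^2+k_1+N^2\sigma(t)^{-2}}{\sigma(t-\hbar)\sigma(t+\hbar)},
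\qquad
n_f=\frac{N}{2\sigma(\hbar)}\Bigl[\frac{f(u_2+\eta)}{\sigma(t-\hbar)}
-\frac{f(u_2-\eta)}{\sigma(t+\hbar)}\Bigr].
\end{equation}
The sign of $r$ may be chosen freely for each value of $t$. Put
\begin{equation}\label{QY}
\begin{aligned}
Q_f^+&=rf_2\,a_1^2+rf_1\,a_2^2-2n_f\,\cA,\\
Q_f^-&=rf_2\,b_1^2+rf_1\,b_2^2-2n_f\,\cB,\\
Y&=r\,a_1b_2+r\,a_2b_1-2n_\vp .
\end{aligned}
\end{equation}
Here \emph{each coefficient is evaluated halfway between the initial and the
final point of its shift}. For instance, the first term of $Q_f^+$ sends
$|u\rangle$ to $r(t+\hbar)f(u_2)|u+2\hbar e_1\rangle$. Let
$W=\vp(u_1+\eta)\vp(u_2-\eta)+\vp(u_1-\eta)\vp(u_2+\eta)$.

\begin{theor}
The following operators commute:
\begin{equation}\label{qHK}
\begin{aligned}
H&=h_1+h_2+Q_1^++Q_1^-,\\
K&=h_1h_2+Q_h^++Q_h^-+Y^2+k_0(\cA^2+\cB^2-W).
\end{aligned}
\end{equation}
\end{theor}

\noindent\textbf{Proof.} The coefficients are analytic in $\ve$, so we may
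assume $\ve\ne0$. After rescaling $u,\hbar,k_1,N$ we may take $\ve=1$. Write
$f\in\cV$ as $f=f_0+g$, with $f_0$ constant and $g''=g$. Put
$\bar u=(u_1+u_2)/2$ and $\nu=N/(\sigma(t-\hbar)\sigma(t+\hbar))$. Then
\[
g_1+g_2=2\chi\,g(\bar u),\qquad g_1-g_2=2\sigma\,g'(\bar u),
\]
and we have three identities:
\begin{align}
&n_f=\nu\,\bigl(f_0\chi+\cosh\eta\;g(\bar u)\bigr),\label{i1}\\
&n_f-f(u_2\pm\eta)\,n_1=Nf'(u_2)/\sigma(t\pm\hbar),\label{i2}\\
&(g_1'+g_2')\,g(\bar u)=\chi\,(g_1'g_2+g_1g_2').\label{i3}
\end{align}
The first is checked on $f=1,e^{\pm u}$. The second follows from (\ref{rn}).
The third holds because $g_1g_2-g(\bar u)^2$ depends on $t$ only.

There are two symmetries. By (\ref{i1}), exchanging the indices $1,2$ only
replaces $r(t)$ by $r(-t)$, which is another admissible square root. Also,
there is a transposition $*$ that fixes the diagonal operators and exchanges
$a_i$ with $b_i$. It exchanges $Q_f^+$ with $Q_f^-$ and fixes $Y$, $H$ and
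$K$.

Grade the operators by the change of $\bar u/\hbar$. Thanks to $*$, it is
enough to consider the components of $[H,K]$ of degree $\ge0$. The component
of degree three is $k_0[Q_1^+,\cA^2]$. It vanishes because the coefficients
of $Q_1^+$ depend on $t$ only. With $H_0=h_1+h_2$ and $K_0=h_1h_2$, the
remaining components vanish if
\begin{align*}
\text{(a)}\quad&[H_0,Q_h^+]=[K_0,Q_1^+],\\
\text{(b)}\quad&[Q_1^+,Q_h^+]=-k_0[H_0,\cA^2],\\
\text{(c)}\quad&[Q_1^+,Q_h^-]+[Q_1^-,Q_h^+]=-[H_0,Y^2],\\
\text{(d)}\quad&[Q_1^+,Y^2-k_0W]=-k_0[Q_1^-,\cA^2].
\end{align*}
We compare the coefficients of each shift, measured in units of $\hbar$, up
to the exchange of indices. In (a)--(c) we write $h=h_0+g$.

\smallskip
(a) For the shift $(2,0)$ both sides equal
$r(t+\hbar)\,(h(u_1+2\hbar)-h_1)\,h_2$. Along the shift $(1,1)$ the functions
$H_0$ and $K_0$ increase by
\[
2\sinh\eta\,(g_1'+g_2')\quad\text{and}\quad
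2\sinh\eta\,\bigl[h_0(g_1'+g_2')+\cosh\eta\,(g_1'g_2+g_1g_2')\bigr],
\]
evaluated at the midpoint. By (\ref{i1}) and (\ref{i3}), the first increment
times $n_h$ equals the second times $n_1$.

\smallskip
(b) For the shift $(4,0)$ the two products on the left coincide. For the
shift $(3,1)$ put $x=u_2+\eta$. The coefficient on the left is
$-2r(t+\hbar)$ times
\[
\bigl[n_h-h(x+\eta)n_1\bigr](x+t,x)
-\bigl[n_h-h(x-\eta)n_1\bigr](x+t+2\hbar,x).
\]
By (\ref{i2}) both terms equal $Nh'(x)/\sigma(t+\hbar)$, so they cancel. For
the shift $(2,2)$ the coefficient on the left is
\begin{align*}
&r^2(t+\hbar)\bigl[h_2-h(u_1+2\hbar)\bigr]
+r^2(t-\hbar)\bigl[h_1-h(u_2+2\hbar)\bigr]
-4\nu^2\chi\sinh\hbar\;g'(\bar u+\hbar)\\
&=-2g'(\bar u+\hbar)\bigl[r^2(t+\hbar)\sigma(t+2\hbar)
-r^2(t-\hbar)\sigma(t-2\hbar)+2\nu^2\chi\sinh\hbar\bigr].
\end{align*}
Since $\sigma^2(t+\hbar)-\sigma^2(t-\hbar)=2\sigma\chi\sinh\hbar$, the first
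two terms in the last bracket add up to $2\chi\sinh\hbar\,(k_0-\nu^2)$. The
coefficient is therefore $-4k_0\chi\sinh\hbar\;g'(\bar u+\hbar)$, which is
also the coefficient on the right.

\smallskip
(c) The left side changes sign under $*$, so its diagonal is zero. For the
shift $(2,-2)$ both sides equal the matrix element of $Y^2$ times
\[
h_1-h(u_1+2\hbar)+h_2-h(u_2-2\hbar).
\]
Now consider the shift $(1,-1)$, from $u$ to $u'$. By (\ref{i2}), the
products of $a_1^2$ and $\cB$ contribute to the left side the amount
\[
-2r(t+\hbar)\vp(u_2-\eta)\,Nh'(u_2-\eta)
\Bigl[\frac{\vp(u_1-\eta)}{\sigma(t-\hbar)}
-\frac{\vp(u_1+3\eta)}{\sigma(t+3\hbar)}\Bigr].
\]
Formula (\ref{rn}) with the indices exchanged shows that $N$ times the
bracket is $2\sinh\eta\,(n_\vp(u)+n_\vp(u'))$. Hence this amount equals
$(h(u_2)-h(u_2'))(Y^2)_{u'u}$. The products of $\cA$ and $b_2^2$ are obtained
by exchanging the indices and applying $*$. They contribute
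$(h(u_1)-h(u_1'))(Y^2)_{u'u}$. The sum of the two is the right side.

\smallskip
(d) Put $\xi_n=\vp(u_1+n\eta)$, $\zeta_n=\vp(u_2+n\eta)$,
$d_1=\xi_3-\xi_{-1}$ and $d_2=\zeta_3-\zeta_{-1}$. Observe that
$Y=Q^+_{\tilde\vp}\cA^{-1}$, where $\tilde\vp(u)=\vp(u+\eta)$ lies in $\cV$.
Identity (b) applied to $\tilde\vp$ gives $[Q_1^+,Y]=-k_0D$, where
$D|u\rangle=(d_1+d_2)\cA|u\rangle$. So it suffices to prove
\[
[Q_1^-,\cA^2]-[Q_1^+,W]=DY+YD .
\]
For the shift $(2,0)$ both sides equal
\[
r(t+\hbar)\bigl[\zeta_3\zeta_1-\zeta_{-1}\zeta_{-3}
+(\xi_5-\xi_1)\zeta_{-1}+(\xi_3-\xi_{-1})\zeta_1\bigr].
\]
For the shift $(1,1)$ write $\vp=\vp_0+g$. The left side is
\[
-2n_1\bigl[\xi_3\zeta_3-\xi_{-1}\zeta_{-1}+d_1\zeta_1+d_2\xi_1\bigr]
=-4\nu\chi\,(d_1\bar\vp_2+d_2\bar\vp_1),
\]
where $\bar\vp_i=\vp_0+\cosh^2\!\eta\;g(u_i+\eta)$. By (\ref{i1}) the right
side is
\[
-4\nu\,(d_1+d_2)\bigl(\vp_0\chi+\cosh^2\!\eta\;g(\bar u+\eta)\bigr).
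\]
Since $d_i=2\sinh\hbar\;g'(u_i+\eta)$, the two agree by (\ref{i3}).
\hfill$\square$

\medskip\noindent
\textbf{Remark.} For $\vp(u)=(e^{\ve u}-1)/\ve$ and $q=e^{\ve\hbar}$ one
finds
\[
\cB\cA-q\,\cA\cB=(q-1)\,\ve^{-2}\bigl(e^{\ve(u_1+u_2)}-1\bigr),
\]
which is a form of the defining relation of $U_q(sl_2)$. This is why we call
$\ve$ a $q$-deformation.

\medskip
Now choose a local analytic branch of $r$ and let $\hbar\to0$. The symbols
$u_i,a_i$ become commuting variables, and $b_i=\vp(u_i)/a_i$. The operation
$\hbar^{-1}[\;,\;]$ tends to the Poisson bracket
\begin{equation}\label{ua}
\langle u_1,a_1\rangle=a_1,\qquad \langle u_2,a_2\rangle=a_2,
\end{equation}
all other brackets of these four variables being zero. The coefficients
become
\begin{equation}\label{cl}
r^2=\frac{k_0\sigma^4+k_1\sigma^2+N^2}{\sigma^4},\qquad
n_f=\frac{Nf_{12}}{\sigma^2},\qquad W=2\cA\cB .
\end{equation}

\begin{prop}
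The functions (\ref{qHK}) with the coefficients (\ref{cl}) are in involution
for the bracket (\ref{ua}). If $h$ is not constant and $r\not\equiv0$, their
Jacobian with respect to $a_1,a_2$ is a nonzero Laurent polynomial for
generic $u$.
\end{prop}

\noindent\textbf{Proof.} Involutivity is the term of order $\hbar$ in Theorem
2. The part of $H$ of highest degree in $a_1,a_2$ is $Q_1^+$. That of $K$ is
$k_0\cA^2$, or $Q_h^+$ if $k_0=0$. For generic $u$, neither of the binary
quadratic forms $\cA$ and $Q_h^+$ is proportional to $Q_1^+$. So the leading
part of the Jacobian is not zero. \hfill$\square$

\section{Poisson maps from the orbits}

On $\mathcal O$ we use the bracket $\langle\;,\;\rangle=i\{\;,\;\}$. Thus
$\langle J_3,J_\pm\rangle=\pm J_\pm$ and $\langle J_+,J_-\rangle=2J_3$.

\subsection{Canonical variables}

Consider the dense open set where $\Pi(j)>0$ and $J_+\neq0$. Introduce the
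Andoyer angles $\tau,\psi$ by
\[
\bJ=j(\sin\theta\cos\tau,\ \sin\theta\sin\tau,\ \cos\theta),\qquad
\by_\perp=\by-\frac{B\bJ}{j^2}
=2jr_0\,(\mathbf e_\theta\cos\psi+\mathbf e_\tau\sin\psi).
\]
Here $\mathbf e_\theta,\mathbf e_\tau$ are the unit vectors of the spherical
coordinates, and $r_0^2=\Pi/(4j^4)$. Put
\[
\mathbf w=\tfrac12\bigl(\by_\perp+i\,\by\times\bJ/j\bigr)
=jr_0e^{i\psi}(\mathbf e_\theta-i\mathbf e_\tau),\qquad
\mathbf v=\overline{\mathbf w},
\]
and define, locally,
\[
a_1^0=\sqrt{u_1}\,e^{i(\tau+\psi)/2},\qquad
a_2^0=i\sqrt{-u_2}\,e^{i(\tau-\psi)/2},\qquad b_i^0=u_i/a_i^0 .
\]
Write $w_\pm=w_1\pm iw_2$ and $v_\pm=v_1\pm iv_2$. Then
\begin{equation}\label{dict}
\begin{aligned}
r_0(a_1^0)^2&=w_+,& r_0(a_2^0)^2&=v_+,& a_1^0a_2^0&=iJ_+,& r_0a_1^0b_2^0&=-iw_3,\\
r_0(b_1^0)^2&=v_-,& r_0(b_2^0)^2&=w_-,& b_1^0b_2^0&=iJ_-,& r_0a_2^0b_1^0&=-iv_3 .
\end{aligned}
\end{equation}
From $\{\bJ^2,\by\}=2\,\by\times\bJ$ we get
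$\langle j,\mathbf w\rangle=\mathbf w$. Since $\mathbf w$ transforms as a
vector under $\bJ$, we also have $\langle J_3,w_+\rangle=w_+$ and
$\langle J_+,w_+\rangle=0$. Together with $\langle j,\bJ\rangle=0$, these
relations show that $u_i,a_i^0$ satisfy (\ref{ua}).

It remains to match the constants. The identity
\[
(j^2-l^2)S(j-l)S(j+l)=\sigma(2j)^2-\sigma(2l)^2
\]
shows that $\Pi\rho^2$ is a polynomial of degree at most two in
$\sigma(2j)^2$. Its constant term is $-B^2$, because $\rho(0)=1$. Hence
\[
r=\frac{c_1\rho\,r_0}{S(j)^2}
\]
has the form (\ref{cl}), with $N=ic_1B/2$, with $k_0$ as in (\ref{rho}), and
with some constant $k_1$. Substituting (\ref{dict}) into (\ref{QY}), we obtain
the following statement.

\begin{prop}
For any analytic factorization $m(u)=\alpha(u)\beta(u)$, the formulas
$a_i=\alpha(u_i)a_i^0$, $b_i=\beta(u_i)b_i^0$ define a local Poisson map from
$\mathcal O$ to the manifold (\ref{ua}). Under this map
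\begin{align*}
Q_f^+&=c_1S(j)^{-2}\bigl[\rho\,(f_2\alpha_1^2w_++f_1\alpha_2^2v_+)
+Bf_{12}\alpha_1\alpha_2J_+/j^2\bigr],\\
Q_f^-&=c_1S(j)^{-2}\bigl[\rho\,(f_2\beta_1^2v_-+f_1\beta_2^2w_-)
+Bf_{12}\beta_1\beta_2J_-/j^2\bigr],\\
Y&=-ic_1S(j)^{-2}\bigl[\rho\,(\alpha_1\beta_2w_3+\alpha_2\beta_1v_3)
+B\vp_{12}/j^2\bigr],\\
\cA-\cB&=i(\alpha_1\alpha_2J_+-\beta_1\beta_2J_-).
\end{align*}
\end{prop}

\subsection{The real form}

\noindent\textbf{Proof of Theorem 1.} Take $\alpha=\beta=\sqrt m$ and use
$i(\by\times\bJ)_+=y_+J_3-y_3J_+$. Then
\[
Q_f^++Q_f^-=Q_f,\qquad Y=-iR,\qquad (\cA-\cB)^2=4m_1m_2J_2^2 .
\]
So the functions (\ref{HK}) are the pull-backs of (\ref{qHK}). By Proposition
1 they commute on a dense set. For $c_1\neq0$ they are independent, because a
nonzero Laurent polynomial cannot vanish on an open part of a real torus. For
$c_1=0$ they are the symmetric functions of $h_1,h_2$, and independence is
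clear.

It remains to check analyticity. The roots of $\Pi$ come in real or purely
imaginary pairs $\pm l$, and all zeros of $S$ are purely imaginary. Therefore
$\rho^2>0$ for real $j$. All the coefficients in (\ref{Qf})--(\ref{HK}) are
even in $j$. The quotient $(f_2m_1-f_1m_2)/j$ is regular. The functions that
multiply $B/j^2$ are
\[
\bigl(2f_{12}\sqrt{m_1m_2}-\rho\,(f_2m_1+f_1m_2)\bigr)J_1
\quad\text{and}\quad \vp_{12}-\rho\sqrt{m_1m_2}\,J_3 .
\]
As functions of the independent variables $j,J_1,J_3$, they vanish at $j=0$.
Hence all coefficients are analytic functions of $J_1$, $J_3$ and $\bJ^2$.
\hfill$\square$

\medskip\noindent
\textbf{Remark.} Let $\mathbf x,\bJ$ generate $e(3)$. The map of \cite{kst}
says that $\by=c_1\mathbf x+c_2\,\mathbf x\times\bJ$ satisfies (\ref{br})
with $\vk^2=-c_2^2\mathbf x^2$. So the two systems compared there are
pull-backs of one model (\ref{qHK}). Substituting this $\by$ into Theorem 1,
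with unit coupling, gives an integrable family on $e(3)$ with the five
parameters $c_1,c_2,c_3,\ve,\delta$. At $\ve=\delta=0$ it is Sokolov's
system.

\medskip
The new parameters cannot be removed by a small canonical transformation,
even if one is allowed to change the constants in (\ref{sok}) and to replace
the Hamiltonian by any function of the integrals.

\begin{prop}
In Theorem 1 let $c_3=0$, $B\neq0$ and $(\ve,\delta)\ne(0,0)$. Let
$\widehat H$ be the Hamiltonian (\ref{sok}) with constants
$\hat c_1,\hat c_2,\hat c_3$ that depend smoothly on $c_1$, where
$\hat c_1=\hat c_2=0$ at $c_1=0$. Then there is no smooth family of canonical
transformations $\Phi$ of $\mathcal O$, equal to the identity at $c_1=0$,
such that $\{H,\widehat H\circ\Phi\}=0$ for all small $c_1$.
\end{prop}

\noindent\textbf{Proof.} At $c_1=0$ the two Hamiltonians are functions $H_0$
and $\widehat H_0$ of the actions $j,J_3$. Expand their terms of first order
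in $c_1$ in Fourier series in $\tau,\psi$. Let $E$ and $\widehat E$ be the
coefficients of $e^{i\tau}$. The transformation $\Phi$ adds to $\widehat E$ a
smooth multiple of $\partial\widehat H_0/\partial J_3$. So the first order of
the commutation relation says that
\[
\frac{E}{\partial H_0/\partial J_3}
-\frac{\widehat E}{\partial\widehat H_0/\partial J_3}
\]
is smooth. Here $E=B\chi\sqrt{m_1m_2}\,\sin\theta/(jS^2)$, while $\widehat E$
is a constant multiple of $\sin\theta/j$. At $J_3=0$ the first quotient has
the residue $B\sqrt{m(j)m(-j)}/(2jS^2)$. The residue of the second is a
constant multiple of $1/j$, possibly zero.

Hence $m(j)m(-j)/S(j)^4$ is constant on an interval, and by analyticity it is
identically $1$. If $\ve\neq0$, this function tends to zero as $j\to\infty$.
If $\ve=0$, it equals $1-\delta^2j^2$. In both cases we have a contradiction.
\hfill$\square$

\subsection{The polynomial form}

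Let $\ve=0$, so that $\rho=S=1$. Choose $\alpha=1+\delta u$ and $\beta=1$.
The parity argument used for Theorem 1 now shows that $Q_f^\pm$ and $Y$ are
polynomials in $\bJ,\by$. Using $2B=y_+J_-+y_-J_++2y_3J_3$ we find
\begin{equation}\label{Hpol}
\begin{aligned}
H_\delta={}&J_1^2+J_2^2+2J_3^2+2c_3J_3\\
&+c_1\bigl[\,y_-+(1+2\delta J_3)^2y_+
-2\delta(1+2\delta J_3)J_+y_3-\delta^2J_+^2y_-\bigr].
\end{aligned}
\end{equation}
Thus the cubic Hamiltonian (\ref{Hpol}) has the polynomial integral
(\ref{qHK}) for all values of $\vk$, $A$ and $B$. It is a complex form of
Example 2. The two are related by the local canonical transformation
$a_i^0\to a_i^0\sqrt{m(u_i)}$.

\section{Calogero--Moser and Toda systems}

From now on $\ve=0$, $c_1\neq0$, and all variables are complex. Canonical
variables are normalized by $\langle p,s\rangle=1$.

\subsection{The algebra $so(4)$}

Let $\vk\ne0$. Put $\gamma=\vk c_1$ and $\lambda_\pm=(A\pm2\vk B)/\vk^2$.
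Consider the map
\begin{equation}\label{sp}
\begin{aligned}
J_+&=s_1s_2,& y_+&=\tfrac{\vk}{2}(s_1^2+s_2^2),\\
J_3&=\tfrac12(s_1p_1+s_2p_2),& y_3&=\tfrac{\vk}{2}(s_1p_2+s_2p_1),\\
J_-&=-p_1p_2+U_+-U_-,& y_-&=\vk\bigl(U_++U_--\tfrac12(p_1^2+p_2^2)\bigr),
\end{aligned}
\end{equation}
where $U_\pm=\lambda_\pm/(s_1\pm s_2)^2$. It is a Poisson map to the orbit.
Indeed, with $s=s_1\pm s_2$ and $p=(p_1\pm p_2)/2$, the components $+,3,-$ of
$(\bJ\pm\by/\vk)/2$ are
\[
\pm s^2/4,\qquad sp/2,\qquad \mp(p^2-\lambda_\pm/s^2).
\]
These are two commuting copies of the standard realization of $sl(2)$, with
Casimir values $\lambda_\pm/4$.

When (\ref{sp}) is substituted into (\ref{Hpol}), all terms in $p_1p_2$
cancel and we get
\begin{equation}\label{Hs}
H_\delta=\sum_{i=1}^2\Bigl[\tfrac12F(s_i)p_i^2+G(s_i)p_i
+\tfrac{\gamma}{2}s_i^2\Bigr]
-\lambda_-\frac{F(s_1,s_2)}{(s_1-s_2)^2}
-\lambda_+\frac{F(s_1,-s_2)}{(s_1+s_2)^2},
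\end{equation}
where
\[
F(s,s')=\gamma\delta^2s^2s'^2+ss'-\gamma,\qquad F(s)=F(s,s),\qquad
G(s)=c_3s+\gamma\delta s^3 .
\]
Let $s(q)$ be a nonconstant solution of $(ds/dq)^2=F(s)$ such that $s(0)$ is
a root of $F$. The formulas
\begin{equation}\label{qP}
s_i=s(q_i),\qquad P_i=s'(q_i)\bigl(p_i+G(s_i)/F(s_i)\bigr)
\end{equation}
define a canonical transformation. It turns each summand in square brackets
into $\frac12P_i^2+V(s_i)$, where
\[
V=\frac{\gamma s^2F-G^2}{2F}
=\frac{s^2\bigl[\gamma(1-2c_3\delta)s^2-\gamma^2-c_3^2\bigr]}{2F(s)} .
\]

Suppose that $\delta\neq0$ and $\Delta^2=1+4\gamma^2\delta^2\neq0$. Then
$s(q)$ is an even elliptic function of order two. The involution
$(s,s')\to(-s,-s')$ has no fixed points, so it is the translation by a
half-period $\omega$. Let $\wp$ be the Weierstrass function with the periods
$2\omega,2\omega'$ of $s(q)$. Then
\[
\frac{F(s_1,s_2)}{(s_1-s_2)^2}=\wp(q_1-q_2)+\wp(q_1+q_2)+\text{const}.
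\]
Indeed, both sides are elliptic in $q_1$ and symmetric in $q_1,q_2$, and they
have the same principal parts at $q_1=\pm q_2$. The last term of (\ref{Hs})
is obtained by the shift $q_2\to q_2+\omega$.

The function $V$ is bounded at $s=\infty$. As a function of $q$ it has at
most double poles at the half-periods, with coefficients $-2(G/F')^2$
evaluated at the roots of $F$. These roots satisfy
$2\gamma\delta^2s^2=-1\pm\Delta$, and we choose the sign of $\Delta$ so that
$s(0)$ corresponds to $+\Delta$. The coefficients are then $-\lambda_3/2$ and
$-\lambda_4/2$, where
\[
\lambda_{3,4}=\frac{(2c_3\delta-1\pm\Delta)^2}{4\delta^2\Delta^2}.
\]

If $\delta=0$, then $s=\sqrt\gamma\cosh q$, and we use instead
\[
\frac{F(s_1,s_2)}{(s_1-s_2)^2}
=\frac14\sum_\pm\sinh^{-2}\frac{q_1\pm q_2}{2},
\]
together with its shift by $q_2\to q_2+\pi i$.

\subsection{The algebra $e(3)$}

Let $\vk=\delta=0$. By (\ref{br}), the functions $p=y_3/y_+$ and
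$p'=(J_3-J_+p)/y_+$ are momenta conjugate to the coordinates $J_+$ and $y_+$.
Eliminating $y_-$ and $J_-$ by means of the Casimir functions, we get
\begin{align*}
H={}&(J_+^2-c_1y_+)p^2+2J_+y_+pp'+2y_+^2p'^2+2c_3J_3\\
&+c_1y_++\frac{2BJ_++c_1A}{y_+}-\frac{AJ_+^2}{y_+^2}.
\end{align*}
Make the point transformation
\begin{equation}\label{toda}
J_+=\frac{z_1+z_2}{2},\qquad y_+=\frac{z_1z_2}{2c_1},\qquad z_i=e^{q_i}.
\end{equation}
The new momenta are $\pi_i=z_ip/2+y_+p'$. The quadratic part of $H$ becomes
$\pi_1^2+\pi_2^2$, and $J_3=(z_1\pi_1-z_2\pi_2)/(z_1-z_2)$. The term
$2c_3J_3$ is therefore absorbed by the canonical shift
$P_i=\pi_i+c_3\,\partial_{q_i}\ln(z_1-z_2)$.

Collecting these calculations, we arrive at the following result.

\begin{theor}
Up to additive constants, the Poisson maps (\ref{sp}), (\ref{qP}) and
(\ref{toda}) have the following effect on every orbit.

(i) The deformed gyrostat (\ref{Hpol}) on $so(4)$, with $\delta\Delta\neq0$,
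becomes
\begin{align*}
&\tfrac12(P_1^2+P_2^2)-\sum_\pm\bigl[\lambda_-\wp(q_1\pm q_2)
+\lambda_+\wp(q_1\pm q_2+\omega)\bigr]\\
&-\tfrac12\sum_{i=1}^2\Bigl[\lambda_3\bigl(\wp(q_i)+\wp(q_i+\omega)\bigr)
+\lambda_4\bigl(\wp(q_i+\omega')+\wp(q_i+\omega+\omega')\bigr)\Bigr].
\end{align*}

(ii) The Kowalevski gyrostat on $so(4)$ becomes
\begin{align*}
&\tfrac12(P_1^2+P_2^2)
+\tfrac12\sum_{i=1}^2\bigl(\gamma^2\cosh^2q_i-c_3^2\sinh^{-2}q_i\bigr)\\
&+\tfrac14\sum_\pm\Bigl(\lambda_+\cosh^{-2}\frac{q_1\pm q_2}2
-\lambda_-\sinh^{-2}\frac{q_1\pm q_2}2\Bigr).
\end{align*}

(iii) The Kowalevski gyrostat on $e(3)$ becomes
\[
P_1^2+P_2^2+\tfrac12e^{q_1+q_2}
+\sum_{i=1}^2\bigl(2c_1Be^{-q_i}-c_1^2Ae^{-2q_i}\bigr)
-\frac{c_3^2}{2}\sinh^{-2}\frac{q_1-q_2}2 .
\]
\end{theor}

The potential in (i) is the special elliptic potential of type $B_2$ of
\cite{oo,osh}, with four coupling constants. For $c_3=0$, after the change
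$q_2\to-q_2$, the system in (iii) is the two-particle case of Sklyanin's Toda
lattice \cite{skl}, with the same Morse potential at both ends. This gives a
direct explanation of the reflection equation structure that was found in
\cite{kuz} from the separated equations.

\medskip\noindent
\textbf{Remark.} The potential in (i) is self-dual \cite{oo}. In the
coordinates $q_1+q_2$, $q_1-q_2$, half of the Hamiltonian has the same form
as in (i). The new periods are $2\omega,4\omega'$, and the pairs
$(\lambda_-,\lambda_+)$ and $(\lambda_3,\lambda_4)$ are exchanged. For
generic parameters this gives a local Poisson map between two systems
(\ref{Hpol}) on different orbits. It trades the Casimir values for the
constants of the Hamiltonian.

\section{Summary}

We have extended the Kowalevski gyrostat on $e(3)$, $so(4)$ and $so(3,1)$ by
two parameters, with no restriction on the area integral. The integrals are
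given by (\ref{HK}), and their quantum versions by (\ref{qHK}). The family
includes both systems linked by the Poisson map of \cite{kst}. For $\ve=0$ it
has the polynomial form (\ref{Hpol}), which on $so(4)$ is an elliptic
Calogero--Moser system.

Several questions remain open. Sokolov's Hamiltonian with $\vk c_2\neq0$ is a
different deformation, and we do not know a family that contains both. We
have not constructed a Lax pair or a separation of variables for
$(\ve,\delta)\neq(0,0)$. Finally, the maps of Section 5 are complex, so
applying them to real motions of the top requires a description of the
corresponding real forms.

\begin{thebibliography}{99}
\bibitem{kow} S. Kowalevski, Acta Math. \textbf{12} (1889) 177.
\bibitem{kom} I. V. Komarov, Theor. Math. Phys. \textbf{47} (1981) 320.
\bibitem{gyro} H. M. Yehia, Mech. Res. Commun. \textbf{13} (1986) 169;
I. V. Komarov, Phys. Lett. A \textbf{123} (1987) 14.
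\bibitem{sok} V. V. Sokolov, Generalized Kowalevski top: new integrable cases
on $e(3)$ and $so(4)$, arXiv:nlin/0110022.
\bibitem{kst} I. V. Komarov, V. V. Sokolov, A. V. Tsiganov, Poisson maps and
integrable deformations of the Kowalevski top, arXiv:nlin/0304033.
\bibitem{kt} I. V. Komarov, A. V. Tsiganov, On classical $r$-matrix for the
Kowalevski gyrostat on $so(4)$, arXiv:nlin/0512054.
\bibitem{gt} Yu. A. Grigorev, A. V. Tsiganov, Deformations of the Poisson
brackets and the Kowalevski top, arXiv:1310.8032.
\bibitem{rs} A. G. Reyman, M. A. Semenov-Tian-Shansky, Lett. Math. Phys.
\textbf{14} (1987) 55.
\bibitem{bbm} I. A. Bizyaev, A. V. Borisov, I. S. Mamaev, Generalizations of
the Kovalevskaya case and quaternions, arXiv:1607.07982.
\bibitem{vd} J. F. van Diejen, J. Math. Phys. \textbf{36} (1995) 1299;
J. F. van Diejen, E. Emsiz, Ann. Henri Poincar\'e \textbf{17} (2016) 1615.
\bibitem{cz} T. L. Curtright, C. K. Zachos, Phys. Lett. B \textbf{243} (1990)
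237.
\bibitem{oo} H. Ochiai, T. Oshima, Commuting differential operators of type
$B_2$, Funkcial. Ekvac. \textbf{46} (2003) 297.
\bibitem{osh} T. Oshima, Completely integrable systems associated with
classical root systems, SIGMA \textbf{3} (2007) 061.
\bibitem{kuz} V. B. Kuznetsov, Kowalevski top revisited, arXiv:nlin/0110012.
\bibitem{smi} A. Smirnov, Two body systems from $sl(2,\mathbb C)$-tops,
arXiv:0711.2432.
\bibitem{skl} E. K. Sklyanin, Boundary conditions for integrable quantum
systems, J. Phys. A \textbf{21} (1988) 2375.
\end{thebibliography}

\end{document}
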